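\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lw}{\le_{\mathrm w}}
\newcommand{\ls}{\le_{\mathrm s}}
\newcommand{\gs}{\ge_{\mathrm s}}

\title{A half-turn proof of Rains' identity\\ for longest increasing subsequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rains computed an exponential moment and the mean of the longest increasing
subsequence length in a general model mixing Poisson, geometric and Bernoulli
points. We prove both formulas, in full generality, with one bijection: draw
non-crossing staircases through the points and replace their lower corners by
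their upper corners. The proof is self-contained. It uses no formula for the
distribution of the length, no stationarity or Burke property, and no
approximation of one model by another.
\end{abstract}

\section{The theorem and its known proofs}

\paragraph{The model.}
A parameter set $p=(t,q,r)$ consists of a number $t\ge0$ and two summable
nonnegative sequences. Put $Q(p)=\sup_i q_i$, $R(p)=\sup_i r_i$ and
\[
E(z;p)=e^{tz}\prod_i\frac{1+zq_i}{1-zr_i}.
\]
Fix $p_\pm=(t^\pm,q^\pm,r^\pm)$ with $Q(p_+)Q(p_-)<1$ and $R(p_+)R(p_-)<1$.
Call a pair $\alpha=(\alpha_+,\alpha_-)$ of positive numbers \emph{admissible}
if $\alpha_+R(p_-)<1$ and $\alpha_-R(p_+)<1$.

The \emph{letters} are the elements of
$\Omega=[0,1]\sqcup\mathbb Z^+\sqcup(\mathbb Z^+)'$ and one extra symbol
$\Sigma$. Letters in $\mathbb Z^+$ are \emph{strict}, and all others are
\emph{weak}. Their weights are
\[
w_\pm(x)=t^\pm\ \ (x\in[0,1]),\qquad w_\pm(i)=q_i^\pm,\qquad
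w_\pm(i')=r_i^\pm,\qquad w_\pm(\Sigma)=\alpha_\pm .
\]
A \emph{point} is a pair of letters $(x,y)\ne(\Sigma,\Sigma)$. Its weight is
$z=w_+(x)w_-(y)$. It is \emph{mixed} if exactly one coordinate is strict.
For admissible $\alpha$, let $\PP_\alpha$ be the law of the random multiset $M$
made of the following independent pieces:
\begin{itemize}
\item a Poisson process of intensity $z$ on $[0,1]^2$, and on each segment
$\{x\}\times[0,1]$ or $[0,1]\times\{y\}$ with $x,y\notin[0,1]$;
\item at each remaining mixed point, $k\in\{0,1\}$ copies with probability
$z^k/(1+z)$;\footnote{These two probabilities are interchanged by a misprint in
\cite{R}. The formulas of \cite{R} use the convention given here.}
\item at each other remaining point, $k\ge0$ copies with probability $(1-z)z^k$.
\end{itemize}

Choose any two total orders on the letters, one for each coordinate, that
extend the order of $[0,1]$ and have $\Sigma$ as least element. In either order
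write
\[
a\lw b\ \text{ if $a<b$, or $a=b$ is weak};\qquad
a\ls b\ \text{ if $a<b$, or $a=b$ is strict}.
\]
Both relations are transitive, and
\begin{equation}\label{dich}
\text{exactly one of $a\lw b$ and $b\ls a$ holds.}
\end{equation}
We apply them to points coordinatewise. Different copies of a point count as
different \emph{members} of $M$. Let $L=L(M)$ be the greatest length of a
sequence $v_1\lw v_2\lw\cdots$ of distinct members of $M$.

\begin{theorem}[Rains {\cite[Theorem 3.2 and Corollary 3.3]{R}}]\label{main}
\leavevmode

{\rm(a)} If $R(p_+)<\alpha_+<R(p_-)^{-1}$ and $R(p_-)<\alpha_-<R(p_+)^{-1}$, then
\[
\EE_\alpha\big[(\alpha_+\alpha_-)^{-L}\big]
=\frac{E(\alpha_-^{-1};p_-)\,E(\alpha_+^{-1};p_+)}{E(\alpha_+;p_-)\,E(\alpha_-;p_+)} .
\]

{\rm(b)} If $R(p_+)<a<R(p_-)^{-1}$, then
\[
\EE_{(a,1/a)}[L]=\frac{aE'(a;p_-)}{E(a;p_-)}+\frac{a^{-1}E'(a^{-1};p_+)}{E(a^{-1};p_+)} .
\]
\end{theorem}

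\paragraph{Previous proofs.}
Rains gave two proofs of this theorem, which extends an observation of
Pr\"ahofer and Spohn on the Poisson mean. The first starts from a
unitary-group integral for the distribution of $L$. The second, for
$\alpha_+\alpha_-\le1$, combines a limiting argument with the invariance of
the distribution under reordering of the letters. Both inputs come from the
Robinson--Schensted--Knuth and symmetric function theory of Baik and Rains
\cite{BR1,BR2}.

The simplest proof I know of is due to Emrah, Janjigian and Sepp\"al\"ainen
\cite{EJS1,EJS2}, and treats the limiting case of exponential weights. A change
of measure on one axis reduces the identity to stationarity of the increments
of the passage times. Stationarity is quoted from the Burke property
\cite{BCS}, which is proved by a distributional identity at one site and an
induction over the lattice. The method has been carried over to geometric
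weights \cite{GJR} and to polymers \cite{LS}. The authors of \cite{EJS1} state
that they did not attempt Rains' full setting. Following their route there
would take a one-site identity for each of the three kinds of site
(weak--weak, mixed, strict--strict; compare \cite{BEGG}), the induction, and a
passage to the limit for the Poisson parts and the infinite alphabets.

\paragraph{What is new.}
We replace these steps by one deterministic statement. A \emph{configuration}
is a finite multiset of points in which no mixed point is repeated. Its
\emph{content} is the pair formed by the multiset of its first coordinates and
the multiset of its second coordinates, with all $\Sigma$'s deleted. Neither
notion involves the orders. Let $N_+$ count the members of the form
$(\Sigma,y)$, and $N_-$ those of the form $(x,\Sigma)$.

\begin{proposition}\label{bij}
There is a content-preserving bijection $M\mapsto M^*$ of the set of
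configurations onto itself such that
\begin{equation}\label{count}
L(M)=N_+(M)+N_-(M^*)=N_-(M)+N_+(M^*).
\end{equation}
\end{proposition}

Section~\ref{s:deduce} deduces Theorem~\ref{main} by substituting
\eqref{count} into the density of $M$. Section~\ref{s:bij} proves the
proposition, for all kinds of points and all orders at once. These two
sections are the whole proof, and they use no result from the references.
Section~\ref{s:extra} contains two supplements on the continuous models.

The ingredients have a history. The staircases are Hammersley's lines \cite{H}
and Viennot's shadow lines \cite{V}. Alphabets with weak and strict letters
are standard in the super-RSK correspondence \cite{Mu,Ha}. Reversing the
picture is a known symmetry of stationary models \cite{CG,BCS,RSSV,BCES}. For
geometric weights, \eqref{count} is closely related to the rotation of the
Stanley--Thomas word under rowmotion \cite{JR}. Comparing a law with its
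reversal to get an exponential moment is the pattern of Crooks' fluctuation
theorem \cite{C}, and the substitution $\alpha\mapsto\alpha^*$ below already
occurs in Rains' algebraic proof. The contribution here is the observation
that the reversal by itself proves Rains' identity, together with a form of
it that covers his whole model.

\section{Proof of the theorem from the bijection}\label{s:deduce}

Each piece of $M$ is nonempty with probability at most its weight $z$, and
these weights are summable. So $M$ is almost surely a configuration.

Give contents their natural measure: counting measure for the letters outside
$[0,1]$, and Lebesgue measure for the two increasing lists of letters in
$[0,1]$. Let $dM$ denote this measure times counting measure on the finitely
many configurations of each content. The map $M\mapsto M^*$ permutes the
configurations of each content, so it preserves $dM$. (It is measurable, since
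its construction only compares coordinates.)

The density of each piece is its probability of being empty times the product
of the weights of its points. Indeed, the three densities are $e^{-z}z^k$,
$(1+z)^{-1}z^k$ and $(1-z)z^k$. Sorting the continuous coordinates only
permutes Lebesgue variables, so multiplying over the pieces gives
\begin{equation}\label{dens}
\PP_\alpha(dM)=\frac{\alpha_+^{N_+(M)}\alpha_-^{N_-(M)}}{Z(\alpha)}\,W(M)\,dM,
\qquad Z(\alpha)=E(\alpha_+;p_-)\,E(\alpha_-;p_+).
\end{equation}
Here $1/Z(\alpha)$ is the probability that $N_+=N_-=0$. The factor $W(M)$ is
the probability of having no point in $\Omega^2$, times the product of the
weights of the letters in the content of $M$. Thus $W$ does not depend on
$\alpha$, and $W(M^*)=W(M)$.

Put $\alpha^*=(1/\alpha_-,1/\alpha_+)$. The hypothesis of (a) says exactly that
$\alpha$ and $\alpha^*$ are both admissible. By \eqref{count},
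\[
(\alpha_+\alpha_-)^{-L(M)}\,\alpha_+^{N_+(M)}\alpha_-^{N_-(M)}
=(\alpha^*_+)^{N_+(M^*)}(\alpha^*_-)^{N_-(M^*)} .
\]
Hence \eqref{dens} gives, for every measurable $f\ge0$,
\begin{equation}\label{master}
\EE_\alpha\big[(\alpha_+\alpha_-)^{-L(M)}f(M^*)\big]
=\frac{Z(\alpha^*)}{Z(\alpha)}\;\EE_{\alpha^*}\big[f(M)\big].
\end{equation}
Taking $f=1$ proves (a).

If $\alpha=(a,1/a)$, then $\alpha^*=\alpha$, and \eqref{master} says that $M^*$
has the same law as $M$. So $\EE L=\EE N_++\EE N_-$ by \eqref{count}. Adding the
means of the pieces,
\[
\EE N_+=at^-+\sum_i\frac{aq_i^-}{1+aq_i^-}+\sum_i\frac{ar_i^-}{1-ar_i^-}
=\frac{aE'(a;p_-)}{E(a;p_-)},
\]
and likewise for $N_-$, with $a^{-1}$ and $p_+$. This proves (b). \qed

\section{The bijection}\label{s:bij}

In this section the two orders are arbitrary total orders with $\Sigma$ least.
Write $-\infty$ for $\Sigma$, and add a greatest letter $+\infty$, also weak.
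We speak of $x$-letters and $y$-letters according to the coordinate.

A \emph{staircase} is a finite word of length at least three such that
\begin{itemize}
\item $x$-letters and $y$-letters alternate;
\item the $x$-letters are $\ls$-increasing and the $y$-letters are $\ls$-decreasing;
\item the two end letters are infinite and the others are finite.
\end{itemize}
It necessarily begins with the $x$-letter $-\infty$ or the $y$-letter
$+\infty$, and ends with the $y$-letter $-\infty$ or the $x$-letter $+\infty$.
Adjacent letters $xy$ form a \emph{lower corner} $(x,y)$. Adjacent letters $yx$
form an \emph{upper corner} $(x,y)$. For example, the staircase
\[
-\infty\ \ y_1\ \ x_1\ \ y_2\ \ {+\infty}
\]
has lower corners $(-\infty,y_1),(x_1,y_2)$ and upper corners
$(x_1,y_1),(+\infty,y_2)$. It is the middle path in the figure.

A \emph{stack} is a sequence of staircases $(S_1,\dots,S_l)$, $l\ge0$, such
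that for each $k<l$ no lower corner of $S_{k+1}$ is $\ls$ an upper corner of
$S_k$.

\begin{center}
\setlength{\unitlength}{1.15pt}
\begin{picture}(120,88)(0,-4)
\put(0,0){\framebox(120,80){}}
\thicklines
\put(0,30){\line(1,0){25}}\put(25,30){\line(0,-1){30}}
\put(0,60){\line(1,0){45}}\put(45,60){\line(0,-1){42}}\put(45,18){\line(1,0){75}}
\put(65,80){\line(0,-1){12}}\put(65,68){\line(1,0){30}}
\put(95,68){\line(0,-1){26}}\put(95,42){\line(1,0){25}}
\put(0,30){\circle*{5}}\put(25,0){\circle*{5}}\put(0,60){\circle*{5}}
\put(45,18){\circle*{5}}\put(65,68){\circle*{5}}\put(95,42){\circle*{5}}
\put(25,30){\circle{6}}\put(45,60){\circle{6}}\put(120,18){\circle{6}}
\put(65,80){\circle{6}}\put(95,68){\circle{6}}\put(120,42){\circle{6}}
\end{picture}

{\small A stack, with its lower corners $M$ ($\bullet$) and upper corners $M^*$ ($\circ$).}
\end{center}

\begin{lemma}\label{lem}
Taking the multiset of all lower corners is a bijection from stacks to
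configurations. A stack of $l$ staircases gives a configuration with $L=l$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{bij}]
Give the picture a half-turn: reverse both orders, read each word backwards,
and list the words in the opposite order. This takes stacks to stacks and
exchanges lower and upper corners. By the lemma for the reversed orders, taking
all upper corners, with $+\infty$ renamed $\Sigma$, is therefore also a
bijection from stacks to configurations. Let $M^*$ consist of the upper corners
of the stack whose lower corners are $M$.

Each finite letter of a staircase lies in one lower and one upper corner, so
the content is preserved. Each of the $L(M)$ staircases begins with either a
lower corner $(-\infty,y)$ or an upper corner $(x,+\infty)$, and such corners
occur nowhere else. Hence $L(M)=N_+(M)+N_-(M^*)$. Similarly, each ends with
either a lower corner $(x,-\infty)$ or an upper corner $(+\infty,y)$. Hence
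$L(M)=N_-(M)+N_+(M^*)$.
\end{proof}

The lemma is the usual division of a partially ordered set into layers. We
give the details because of the ties.

\begin{proof}[Proof of Lemma~\ref{lem}]
Call a configuration with $L=1$ an \emph{antichain}. For antichains, write
$A\to B$ if for every $v\in B$ there is $u\in A$ with $u\lw v$.

\smallskip
\emph{Step 1: staircases correspond to antichains.}
The lower corners $(x_1,y_1),\dots,(x_n,y_n)$ of a staircase satisfy
\begin{equation}\label{anti}
x_1\ls\dots\ls x_n,\qquad y_1\gs\dots\gs y_n .
\end{equation}
So no mixed point is repeated, and by \eqref{dich} they form an antichain.

Conversely, sort an antichain by increasing $x$, breaking ties by decreasing
$y$. Take consecutive members $(x,y)$ and $(x',y')$. If $x<x'$, then $y\lw y'$
must fail. If $x=x'$ and $y>y'$, then $x$ must be strict. If the two points are
equal, then both coordinates must be strict. Thus \eqref{anti} holds. The
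unique staircase with these lower corners is $x_1y_1\cdots x_ny_n$, with
$+\infty$ attached at each finite end.

\smallskip
\emph{Step 2: stacks correspond to sequences $A_1\to\dots\to A_l$.}
It suffices to show that, for a staircase $S$ and a point $v=(a,b)$ with
$a,b<+\infty$, exactly one of the following holds:
\[
\text{(i) some lower corner of $S$ is $\lw v$;}\qquad
\text{(ii) $v$ is $\ls$ some upper corner of $S$.}
\]
Call an $x$-letter $x$ of $S$ \emph{early} if $x\lw a$, and a $y$-letter $y$
\emph{early} if $b\ls y$. Call the other letters \emph{late}. By \eqref{dich},
(i) says that an early $x$-letter is immediately followed by a late letter, and
(ii) says the same of an early $y$-letter. The first letter of $S$ is early and
the last is late, so an early--late pair occurs. By monotonicity, once a letter
is late, so are all subsequent letters of the same coordinate. Hence an
early--late pair of one kind cannot be followed by one of the other kind, and
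(i) and (ii) cannot both hold.

\smallskip
\emph{Step 3: sequences $A_1\to\dots\to A_l$ correspond to configurations with $L=l$.}
Given a configuration $M$, number the copies of each point. A \emph{chain} is
a $\lw$-increasing sequence of distinct members that uses copies of the same
point in numerical order. The \emph{rank} of a member is the greatest length of
a chain ending at it. The members of rank $k$ form an antichain $A_k$, which as
a multiset does not depend on the numbering. We have $A_1\to\dots\to A_{L(M)}$,
with union $M$.

Conversely, let $M$ be the multiset union of antichains $A_1\to\dots\to A_l$.
Suppose that $u\in A_j$ and $v\in A_k$, with $j>k$ and $u\le v$ coordinatewise.
Choose $v'\in A_k$ with $v'\lw u$. Then $v'\lw v$, so $v'$ and $v$ are the same
member of $A_k$. Hence $u$ and $v$ are copies of one point, and both its
coordinates are weak. In particular no mixed point is repeated, so $M$ is a
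configuration. Moreover, if copies are numbered in order of the index of their
antichain, then this index rises strictly along every chain. Every member of
$A_k$ ends a chain of length $k$, so its rank is exactly $k$. The two
constructions are therefore inverse to each other.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Two supplements}\label{s:extra}

\subsection*{The exponential case directly}

The half-turn also removes the need for the Burke property in the setting of
\cite{EJS1}, and there it needs no staircases. Let $0<\beta,\gamma<1$. Put
independent exponential weights on $\{0,\dots,m\}\times\{0,\dots,n\}$, of rate
$\beta$ on the horizontal axis, $1-\gamma$ on the vertical axis and $1$
elsewhere, with weight $0$ at the origin. Let $G_{ij}$ be the greatest weight
of an up-right path from $(0,0)$ to $(i,j)$.

The change of variables from the weights to $G$ is triangular with unit
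diagonal. So on the cone of nondecreasing arrays with $G_{00}=0$, the array $G$
has density $\beta^m(1-\gamma)^ne^{-H_{\beta,\gamma}(G)}$, where
\[
H_{\beta,\gamma}(G)=\beta G_{m0}+(1-\gamma)G_{0n}
+\sum_{i,j\ge1}\big(G_{ij}-\max(G_{i-1,j},G_{i,j-1})\big).
\]
The half-turn $G^*_{ij}=G_{mn}-G_{m-i,n-j}$, which is the reversal used in
\cite{BCS}, is a linear involution of the cone, so it preserves volume. It
changes the sum into
$\sum_{i,j\ge1}\big(\min(G_{i-1,j},G_{i,j-1})-G_{i-1,j-1}\big)$. Since
$\max(a,b)+\min(a,b)=a+b$, the old sum minus the new one telescopes to
$G_{mn}-G_{m0}-G_{0n}$. Therefore
$H_{\beta,\gamma}(G)-(\beta-\gamma)G_{mn}=H_{\gamma,\beta}(G^*)$, and
integrating gives
\[
\EE\,e^{(\beta-\gamma)G_{mn}}=\frac{\beta^m(1-\gamma)^n}{\gamma^m(1-\beta)^n}.
\]

\subsection*{Rains' continuous limit}

Rains also records a scaling limit of Theorem~\ref{main}
\cite[Corollary 3.4]{R}. We justify it for completeness. Let $u\ge0$. Let
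$(\rho^\pm_i)_{i\ge1}$ be finite or infinite real sequences with
$\sum_i(\rho_i^\pm-z)^{-1}<\infty$ for $z<\inf\rho^\pm$. Suppose that
\[
-\inf\rho^-<a_+<\inf\rho^+,\qquad -\inf\rho^+<a_-<\inf\rho^-,
\]
and set $\rho_0^\pm=a_\pm$. Independently, give each site $(i,j)\ne(0,0)$ an
exponential weight of rate $\rho_i^++\rho_j^-$, and each segment
$\{i\}\times[0,1]$ a Brownian motion $B_i$ with drift $-u\rho_i^+$ and variance
$u$ per unit time. An interval of that segment has the increment of $B_i$ as
its weight. Let $X$ be the supremum of the weights of increasing paths, made
of finitely many sites and intervals, whose intervals together traverse
$[0,1]$.

\begin{corollary}
With $s=a_++a_-$,
\[
\EE\,e^{sX}=e^{u(a_-^2-a_+^2)/2}
\prod_{i\ge1}\frac{\rho_i^++a_-}{\rho_i^+-a_+}
\prod_{j\ge1}\frac{\rho_j^-+a_+}{\rho_j^--a_-}.
\]
If $a_+=-a_-=a$, then
$\EE X=-ua+\sum_{i\ge1}(\rho_i^+-a)^{-1}+\sum_{j\ge1}(\rho_j^-+a)^{-1}$.
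\end{corollary}

\begin{proof}
First let the sequences be finite. Apply Theorem~\ref{main} with $q^\pm=0$,
$t^+=0$, $t^-=uT^2$, $r_i^\pm=e^{-\rho_i^\pm/T}$ and
$\alpha_\pm=e^{-a_\pm/T}$, and put $X_T=(L-uT^2)/T$. As $T\to\infty$, the
resulting formulas for $\EE e^{sX_T}$ and $\EE X_T$ tend to the stated ones.

Let $\Pi_i$ be the Poisson counting function on the $i$th segment. The
processes $(\Pi_i(y)-uT^2y)/T$ converge in law to the $B_i$, and the geometric
multiplicities divided by $T$ converge in law to the exponential weights. The
passage time is a Lipschitz function of these data in the uniform norm. So
$X_T\to X$ in law.

Since $X_T\ge(\Pi_0(1)-uT^2)/T$, the moments $\EE e^{\theta X_T}$ stay bounded
for each $\theta<0$. If $s\ge0$, lower $a_+$ by a small $\delta>0$. This
increases $X_T$ stochastically, so Theorem~\ref{main}(a) also bounds
$\EE e^{(s+\delta)X_T}$. These bounds give the uniform integrability needed to
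pass to the limit in both formulas.

For infinite sequences, the passage times of the finite truncations increase
to $X$ and are at least $B_0(1)$. Apply monotone convergence, or dominated
convergence if $s<0$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{BR1} J. Baik and E. M. Rains, Algebraic aspects of increasing
subsequences, \emph{Duke Math. J.} 109 (2001), 1--65.

\bibitem{BR2} J. Baik and E. M. Rains, Limiting distributions for a polynuclear
growth model with external sources, \emph{J. Stat. Phys.} 100 (2000), 523--541.

\bibitem{BCS} M. Bal\'azs, E. Cator and T. Sepp\"al\"ainen, Cube root
fluctuations for the corner growth model associated to the exclusion process,
\emph{Electron. J. Probab.} 11 (2006), 1094--1132.

\bibitem{BEGG} A.-L. Basdevant, N. Enriquez, L. Gerin and J.-B. Gou\'er\'e,
Discrete Hammersley's lines with sources and sinks, arXiv:1503.00507.

\bibitem{BCES} A. Boyer, J. Casse, N. Enriquez and A. Singh, Reversible
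Poisson--Kirchhoff systems, arXiv:2103.14694.

\bibitem{CG} E. Cator and P. Groeneboom, Hammersley's process with sources and
sinks, \emph{Ann. Probab.} 33 (2005), 879--903.

\bibitem{C} G. E. Crooks, Entropy production fluctuation theorem and the
nonequilibrium work relation for free energy differences, \emph{Phys. Rev. E}
60 (1999), 2721--2726.

\bibitem{EJS1} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, Right-tail
moderate deviations in the exponential last-passage percolation,
arXiv:2004.04285.

\bibitem{EJS2} E. Emrah, C. Janjigian and T. Sepp\"al\"ainen, Optimal-order exit
point bounds in exponential last-passage percolation via the coupling
technique, \emph{Probab. Math. Phys.} 4 (2023), no.~3; arXiv:2105.09402.

\bibitem{GJR} S. Groathouse, C. Janjigian and F. Rassoul-Agha, Non-existence of
non-trivial bi-infinite geodesics in geometric last passage percolation,
arXiv:2112.00161.

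\bibitem{Ha} N. Hage, A super Robinson--Schensted--Knuth correspondence with
symmetry and the super Littlewood--Richardson rule, arXiv:2206.15451.

\bibitem{H} J. M. Hammersley, A few seedlings of research, \emph{Proc. Sixth
Berkeley Symp. Math. Statist. Probab.}, vol.~1 (1972), 345--394.

\bibitem{JR} M. Joseph and T. Roby, A birational lifting of the Stanley--Thomas
word on products of two chains, arXiv:2001.03811.

\bibitem{LS} B. Landon and P. Sosoe, Upper tail bounds for stationary KPZ
models, arXiv:2208.01507.

\bibitem{Mu} R. Muth, Super RSK correspondence with symmetry, arXiv:1711.00420.

\bibitem{R} E. M. Rains, A mean identity for longest increasing subsequence
problems, arXiv:math/0004082.

\bibitem{RSSV} L. T. Rolla, V. Sidoravicius, D. Surgailis and M. E. Vares, The
discrete and continuum broken line process, \emph{Markov Process. Related
Fields} 16 (2010), 79--116.

\bibitem{V} G. Viennot, Une forme g\'eom\'etrique de la correspondance de
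Robinson--Schensted, in \emph{Combinatoire et repr\'esentation du groupe
sym\'etrique}, Lecture Notes in Math. 579, Springer, 1977, 29--58.

\end{thebibliography}
\end{document}
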